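\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\Abs{\lVert}{\rVert}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}
\DeclarePairedDelimiter\bra{\langle}{\rvert}
\newcommand{\ketbra}[2]{\ket{#1}\!\bra{#2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
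\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\be}{\mathbf{e}}

\title{A Nearly Query-Optimal Quantum Algorithm for\\ Estimating Fidelity to a Low-Rank State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a quantum algorithm that estimates the (square root) fidelity of two unknown states to additive error $\eps$ with
\[
O\Big(\frac r\eps\log\big(2\min\{r,1/\eps\}\big)\Big)
\]
queries to their state-preparation circuits, provided that one of the states has rank at most $r$. The other state is arbitrary, and the algorithm is not told which is which.
\begin{enumerate}
\item For $r=1$, this is the optimal $O(1/\eps)$ bound of Fang and Wang for fidelity to a pure state. The complexity $\Theta(1/\eps)$ now holds for every fixed rank.
\item For general $r$, it improves the best previous bound $\widetilde O(r/\eps^2)$ quadratically in $1/\eps$. It meets the known lower bound up to a factor that is polylogarithmic in $r$ and independent of $\eps$.
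\end{enumerate}
The algorithm is gate-efficient. It also estimates $\tr((\sqrt\sigma\rho\sqrt\sigma)^{p/2})$, for fixed $1<p<2$, with $O(r^{2-p}/\eps)$ queries.
\end{abstract}

\textbf{Keywords: quantum algorithms, fidelity estimation, low-rank states, query complexity.}

\section{Introduction}

The fidelity \cite{Uhl76,Joz94} of two quantum states $\rho$ and $\sigma$ is
\[
\F(\rho,\sigma)=\tr\sqrt{\sqrt\sigma\rho\sqrt\sigma}\in[0,1].
\]
We study how often the circuits that prepare the two states must be run in order to learn this number to additive error $\eps$. In a typical application, one state is a structured target, such as a pure state or a marginal of a weakly entangled state. The other is the output of a noisy device and may have full rank. The natural parameter is therefore the \emph{smaller} of the two ranks, for which we are given an upper bound $r$.

The case $r=1$ is settled. The SWAP test \cite{BCWdW01} with amplitude estimation \cite{BHMT02} takes $O(1/\eps^2)$ queries. Wang \cite{Wan24} reduced this to the optimal $\Theta(1/\eps)$ for two pure states. Fang and Wang \cite{FW25} did so when just one state is pure, and Liu and Wang \cite{LW26} removed the need to know which one.

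For larger $r$, a sequence of improvements \cite{WZC+23,WGL+24,GP22} led to the bound $\widetilde O(r/\eps^2)$ of Utsumi, Nakata, Wang, and Takagi \cite{UNWT25}, while the best lower bound is $\widetilde\Omega(r/\eps)$ \cite{Wan26}.\footnote{Tildes hide factors polylogarithmic in $r$ and $1/\eps$.} Algorithms with $\widetilde O(r/\eps)$ queries have recently been found for the von Neumann entropy \cite{HLZ+26} and for the trace distance \cite{Pat26}. For the fidelity to a state of rank $r$, the gap of a factor $1/\eps$ has, to our knowledge, remained open. This paper closes it; see Table~\ref{tab:cmp}.

\begin{table}[htp]
\centering
\caption{Query complexity of estimating $\F(\rho,\sigma)$ to additive error $\eps$.}
\label{tab:cmp}
\begin{tabular}{ccc}
\toprule
References & Condition & Queries\\
\midrule
\cite{FW25,LW26} & One state is pure & $\Theta(1/\eps)$\\
\midrule
\cite{Pat26}, via Remark~\ref{rem:td} & Both ranks are at most $r$ & $\widetilde O(r/\eps)$\\
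\midrule
\cite{WZC+23,WGL+24} & One rank is at most $r$ & $\poly(r,1/\eps)$\\
\cite{GP22} & One rank is at most $r$ & $\widetilde O(r^{2.5}/\eps^5)$\\
\cite{UNWT25} & One rank is at most $r$ & $\widetilde O(r/\eps^2)$\\
\textbf{This work} & \textbf{One rank is at most $r$} & $O\big(\frac r\eps\log(2\min\{r,1/\eps\})\big)$\\
\midrule
\cite{Wan26} & Dimension $r$ & $\Omega\big(r/(\eps\log r+\eps^2\log^2r)\big)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Nearly query-optimal approach}

We work in the purified quantum query access model of \cite{GL20}, as do Fang and Wang.

\begin{theorem}[Estimating fidelity to a low-rank state, Theorem~\ref{thm:full} simplified]\label{thm:main}
Suppose that $\min\{\rank\rho,\rank\sigma\}\le r$. Then $O\big(\frac r\eps\log(2\min\{r,1/\eps\})\big)$ purified queries suffice to estimate $\F(\rho,\sigma)$ to additive error $\eps$.
\end{theorem}

Nothing is assumed about the dimension or the eigenvalues. The logarithm disappears when either $r$ or $\eps$ is constant.

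\paragraph{Techniques.}
The fidelity is the sum of the singular values $s_i$ of an operator $X$ that is block-encoded with two queries \cite{UNWT25}. We write
\begin{equation}\label{eq:q}
\F(\rho,\sigma)=\frac2\pi\int_0^\infty q_t\,\frac{\mathrm dt}t,
\qquad q_t=\sum_i\frac{t\,s_i^2}{t^2+s_i^2}.
\end{equation}
Scales $t\ll\eps/r$ are negligible. Resolving the scale $t$ inside an amplitude estimation would cost $1/(t\eps)$ queries, which reaches $r/\eps^2$. We avoid this product in three steps.
\begin{enumerate}
\item A matrix element of an inverse can be estimated with $O(w/\eps)$ queries, where $w$ is the squared norm of the solutions of the associated linear systems (Lemma~\ref{lem:est}). The condition number does not enter.
\item For every $t$, we express $q_t$ as such a matrix element with $w=O(\min\{r,1/t\})$ (Proposition~\ref{prop:scale}). This is the main step. The systems are driven only by the purification of the low-rank state, so the other rank plays no role. Summing over the scales gives $O(\frac r\eps\log\frac2\eps)$ queries.
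\item For small $\eps$, all scales above $r^3\eps$ together cost only $O(r/\eps)$ queries (Proposition~\ref{prop:high}). We antisymmetrize at most $r$ purifying registers, so that each relevant singular vector of $X$ is occupied exactly once, and then estimate one collective phase. Only $O(\log(2r))$ dyadic scales are left for step 2.
\end{enumerate}

\paragraph{Comparison with previous approaches.}
The closest work in method is Patel's trace distance algorithm \cite{Pat26}. It also integrates resolvents over scales, and it perturbs them by multiples of the low-rank state. The damping in Section~\ref{sec:scale} is an idea of the same kind. Patel's theorem yields $\widetilde O(r/\eps)$ queries for the fidelity when \emph{both} ranks are at most $r$, but the reduction loses the rank promise when one state is arbitrary (Remark~\ref{rem:td}). We handle that case through a quadratic damping term and Lemma~\ref{lem:insert}.

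Step 1 combines a bordered matrix, as in Dalzell's linear system solver \cite{Dal24}, with repeated recentering, as in the mean estimator of Kothari and O'Donnell \cite{KO23}. Charging for the norm of a solution is familiar from span programs and transducers \cite{IJ19,BJY24,ARZ26}. Step 3 grows an antisymmetric state one register at a time, as Bene Watts et al.\ \cite{BBC+26} do in the sample model. Our version is amplified and needs no lower bound on the nonzero eigenvalues.

\paragraph{Query-optimality.}
Together with the lower bounds of \cite{Wan24,Wan26}, Theorem~\ref{thm:main} determines the query complexity as $r/\eps$ up to powers of $\log(2r)$, uniformly in small $\eps$ (Corollary~\ref{cor:tight}). We do not determine the exact power.

\subsection{Extensions}

Reweighting the scales in \eqref{eq:q} gives an estimator of $\tr((\sqrt\sigma\rho\sqrt\sigma)^{p/2})$ for each fixed $1<p<2$. It makes $O(r^{2-p}/\eps)$ queries, with no logarithmic factor (Theorem~\ref{thm:p}).

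\subsection{Organization of this paper}

Section~\ref{sec:def} fixes the model, and Section~\ref{sec:warm} collects known tools. Section~\ref{sec:one} treats a single scale. Section~\ref{sec:algo} combines the scales into the algorithm and its generalization. Lower bounds are in Section~\ref{sec:lb}, and open questions are in Section~\ref{sec:disc}.

\section{Problem Settings}\label{sec:def}

\begin{definition}[Purified quantum query access]
We are given $n$-qubit unitaries $U$ and $V$ on registers $\sA\sB$. The vectors $\ket\rho=U\ket0$ and $\ket\sigma=V\ket0$ have marginals $\rho$ and $\sigma$ on $\sA$. A query is one use of $U$, $V$, or an inverse, possibly controlled.
\end{definition}

Padding with idle qubits makes the two purifying registers equal in size, so this loses no generality.

\begin{problem}[Estimating fidelity to a low-rank state]\label{prob}
Given $U$, $V$, a number $0<\eps\le1/2$, and an integer $r\ge\min\{\rank\rho,\rank\sigma\}$, output a number within $\eps$ of $\F(\rho,\sigma)$ with probability at least $2/3$.
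\end{problem}

Gates are arbitrary one- and two-qubit gates. Scalars stand for multiples of the identity, and identity tensor factors are usually omitted. We fix a Schmidt decomposition
\[
\ket\sigma=\sum_i\sqrt{\lambda_i}\,\ket{\alpha_i}_\sA\ket{\beta_i}_\sB,\qquad\lambda_i>0.
\]

\section{Warm-Ups}\label{sec:warm}

\subsection{The cross operator}

Define the following operators on $\sB$, where $N$ is any operator on $\sA$:
\[
X=\tr_\sA\ketbra\rho\sigma,\qquad S=\tr_\sA\ketbra\sigma\sigma,\qquad
\Phi(N)=\tr_\sA\big((N\otimes I)\ketbra\sigma\sigma\big).
\]
For every operator $T$ on $\sB$,
\begin{equation}\label{eq:Phi}
\bra\sigma N\otimes T\ket\sigma=\tr(\Phi(N)T).
\end{equation}
Let $s_i$ denote the singular values of $X$. The next facts are standard.

\begin{proposition}\label{prop:cross}
We have $\Phi(I)=S$, $\Phi(\sigma)=S^2$, and $\Phi(\rho)=X^\dag X\le S$. Moreover, $\F(\rho,\sigma)=\sum_is_i$, and at most $r$ of the $s_i$ are nonzero.
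\end{proposition}
\begin{proof}
The operator $\Phi(N)$ is supported on the span of the $\ket{\beta_i}$, and
$\bra{\beta_i}\Phi(N)\ket{\beta_j}=\sqrt{\lambda_i\lambda_j}\bra{\alpha_j}N\ket{\alpha_i}$.
In the Schmidt bases it is therefore the transpose of $\sqrt\sigma N\sqrt\sigma$. This gives the first two identities and $\Phi(\rho)\le\Phi(I)$. The operator $X$ vanishes on the orthogonal complement of that span, and $X\ket{\beta_j}=\sqrt{\lambda_j}(\bra{\alpha_j}\otimes I)\ket\rho$. Hence $X^\dag X=\Phi(\rho)$, which has the same nonzero eigenvalues as $\sqrt\sigma\rho\sqrt\sigma$.
\end{proof}

Exchanging $\rho$ and $\sigma$ replaces $X$ by $X^\dag$, so it does not change the $s_i$.

A unitary \emph{block-encodes} $M$ if its block with all ancillas in $\ket0$ equals $M$. The circuit $V^\dag_{\sA'\sB'}\,\mathsf{SWAP}_{\sB\sB'}\,U_{\sA'\sB'}$ block-encodes $X$ \cite{UNWT25}. The same construction block-encodes $\rho$, $\sigma$, and $S$ \cite{LC19}, and $\ketbra\sigma\sigma=V\ketbra00V^\dag$. Thus each operator on $\sA\sB$ in the list
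\begin{equation}\label{eq:O}
\mathcal O=\big(I,\ \rho_\sA,\ \sigma_\sA,\ S_\sB,\ X_\sB,\ X^\dag_\sB,\ \ketbra\sigma\sigma\big)
\end{equation}
has a block-encoding with at most two queries and $O(n)$ gates.

If $\sigma$ is pure, then $\F(\rho,\sigma)=\Abs{X\ket\sigma}$ is a single amplitude, and this is what \cite{FW25} estimates. For mixed $\sigma$ that amplitude is $\sqrt{\tr(\rho\sigma^2)}$, which does not determine the fidelity.

\begin{remark}[Reduction to the trace distance]\label{rem:td}
Let $\omega_\pm$ be the state left after tracing $\sA$ out of $(\ket0\ket\rho\pm\ket1\ket\sigma)/\sqrt2$. Then $\omega_+-\omega_-=\ketbra01\otimes X+\ketbra10\otimes X^\dag$, so $\frac12\Abs{\omega_+-\omega_-}_1=\F(\rho,\sigma)$. Both $\omega_\pm$ have the nonzero spectrum of $(\rho+\sigma)/2$. If both input ranks are at most $r$, then \cite{Pat26} applies and gives $\widetilde O(r/\eps)$ queries. If $\rho$ is highly mixed, neither $\omega_\pm$ is close to a low-rank state, even for pure $\sigma$.
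\end{remark}

\subsection{Subroutines}

\begin{theorem}[Phase estimation, \cite{Kit95,NC10}]\label{thm:pe}
Let $0<\delta\le1$ and $0<\eta\le1/3$. Given an eigenvector of a unitary $W$ with eigenvalue $e^{\mathrm i\varphi}$, one can estimate $\varphi$ modulo $2\pi$ to error $\delta$, with failure probability at most $\eta$, using $O(\delta^{-1}\log(1/\eta))$ controlled applications of $W$ and other gates. The input register is accessed only through controlled powers of $W$.
\end{theorem}

\begin{theorem}[Walk operator, cf.\ \cite{LC19,GSLW19}]\label{thm:walk}
Let $U_M$ block-encode $M$, let $\Pi$ project the ancillas onto $\ket0$, and put $W_M=-(2\Pi-I)U_M^\dag(2\Pi-I)U_M$. If $M^\dag M\ket v=s^2\ket v$ with $s\ge0$, then $\ket0\ket v$ is a combination of eigenvectors of $W_M$ whose eigenvalues $e^{\mathrm i\varphi}$ satisfy $\abs{\sin(\varphi/2)}=s$.
\end{theorem}

Consequently, $O(1/\delta)$ uses of $U_M$ and $U_M^\dag$ suffice to measure the singular value of $M$ on a given state, to error $\delta$ and with any constant failure probability. For Hermitian $M$, applying this to $(I+M)/2$ measures the eigenvalue.

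\begin{theorem}[Fixed-point amplification, \cite{YLC14}]\label{thm:fp}
For $\delta,\eta\in(0,1)$ there are $O(\delta^{-1}\log(2/\eta))$ pairs of angles $(a_l,b_l)$ with the following property. If $\ket\phi$ is a unit vector and $\Pi$ is a projector with $\Abs{\Pi\ket\phi}\ge\delta$, then
$\Abs{\Pi\prod_l(e^{\mathrm ia_l\ketbra\phi\phi}e^{\mathrm ib_l\Pi})\ket\phi}^2\ge1-\eta$.
\end{theorem}

\section{Estimating a Single Scale}\label{sec:one}

\subsection{Realizations and their cost}

A \emph{pencil} of \emph{size} $D$ is an operator $L=\sum_{O\in\mathcal O}C_O\otimes O$, where $\mathcal O$ is the list \eqref{eq:O} and the $C_O$ are known $D\times D$ matrices. Its \emph{height} is $\max_O\Abs{C_O}$. If the height is at most $\kappa$, then a linear combination of seven block-encodings \cite{GSLW19} block-encodes $L/(7\kappa)$ with $O(1)$ queries and $O(n)+\poly(D)$ gates.

\begin{definition}[Realization]
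A realization of an operator $T$ on $\sA\sB$ is a triple $(L,a,b)$, where $L$ is an invertible pencil, $a,b\in\mathbb C^D$ are known, and
\[
T=(a^\dag\otimes I)L^{-1}(b\otimes I).
\]
Its \emph{solutions} are $P=L^{-1}(b\otimes I)$ and $Q=(L^\dag)^{-1}(a\otimes I)$. Its \emph{weight operator} is $\Omega=P^\dag P+Q^\dag Q$, and its \emph{weight} is $\bra\sigma\Omega\ket\sigma$.
\end{definition}

Realizations obey a \emph{sum rule}. Suppose that $(L_j,a_j,b_j)$ realizes $T_j$, and let $c_j$ be real. Then
\begin{equation}\label{eq:sum}
\Big(\bigoplus_jL_j,\ \bigoplus_j\operatorname{sgn}(c_j)\sqrt{\abs{c_j}}\,a_j,\ \bigoplus_j\sqrt{\abs{c_j}}\,b_j\Big)
\end{equation}
realizes $\sum_jc_jT_j$ with weight operator $\sum_j\abs{c_j}\Omega_j$. Its height is the largest of the individual heights.

\begin{lemma}\label{lem:est}
Suppose that $T$ has a realization of height $O(1)$, size $D$, and weight at most a known number $w\ge\eps$. Then $\operatorname{Re}\bra\sigma T\ket\sigma$ can be estimated to error $\eps$, with probability at least $0.99$, using $O(w/\eps)$ queries and $O((n+\poly(D))w/\eps)$ gates.
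\end{lemma}
\begin{proof}
Put
\[
H=\begin{pmatrix}0&L\\L^\dag&0\end{pmatrix},\qquad
\ket\Psi=\frac1{\sqrt2}\begin{pmatrix}b\\a\end{pmatrix}\otimes\ket\sigma,\qquad
\ket z=\frac1{\sqrt2}\begin{pmatrix}Q\ket\sigma\\P\ket\sigma\end{pmatrix}.
\]
Then $H\ket z=\ket\Psi$ and $\Abs z^2\le w$. The number we want is $m=\langle\Psi|z\rangle=\operatorname{Re}\bra\sigma T\ket\sigma$. Fix a known constant $C\ge1$ with $\Abs H\le C$. Then $\Abs\Psi\le C\sqrt w$ and $\abs m\le Cw$.

Add one label $\bot$, on whose sector $H$ acts as zero. Let $\ket o=\ket\bot\ket\sigma$ and $\eta=1/(40\sqrt w)$. For a guess $\mu\in[-Cw,Cw]$, define
\[
H_\mu=H+\eta\big(\ketbra\Psi o+\ketbra o\Psi\big)+\eta^2\mu\ketbra oo .
\]
This is a Hermitian pencil of height $O(1)$. With $\ket\zeta=\ket o-\eta\ket z$ and $\Delta=\eta^2(\mu-m)$, we have $H_\mu\ket\zeta=\Delta\ket o$. Hence
\[
\Abs{(H_\mu-\Delta)\ket\zeta}=\abs\Delta\,\eta\Abs z\le\abs\Delta/40 .
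\]
Let $\Pi$ project onto the eigenvalues $x$ of $H_\mu$ with $\abs{x-\Delta}>\abs\Delta/8$. The last display gives $\Abs{\Pi\ket\zeta}\le1/5$; when $\Delta=0$, it gives $\Pi\ket\zeta=0$. Therefore $\Abs{\Pi\ket o}^2\le(1/5+1/40)^2<0.06$.

Suppose that $\abs{\mu-m}\le\delta$, where $\delta\le4Cw$. Measure the eigenvalue of $H_\mu$ on $\ket o$ to error $\eta^2\delta/8$, with failure probability $0.04$. This takes $O(w/\delta)$ queries. With probability at least $0.9$, the outcome $\tilde x$ satisfies
\[
\abs{(\mu-\tilde x/\eta^2)-m}=\abs{\Delta-\tilde x}/\eta^2\le\delta/4 .
\]

Start from $\mu=0$, and let $k_0\ge0$ be the least integer with $4^{k_0}\eps\ge Cw$. For $k=k_0,\dots,1$, repeat this experiment $O(k)$ times with $\delta=4^k\eps$. Replace $\mu$ by the median of the values $\mu-\tilde x/\eta^2$, clipped to $[-Cw,Cw]$. The number of repetitions can be chosen so that round $k$ fails with probability at most $2^{-k}/100$. If no round fails, the final guess has error at most $\eps$. The number of queries is $\sum_kO(kw/(4^k\eps))=O(w/\eps)$.
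\end{proof}

\subsection{Inserting an operator on $\sA$}

By \eqref{eq:Phi}, an operator $N$ on $\sA$ changes $\tr(ST)$ into $\tr(\Phi(N)T)$. The next lemma inserts $N$ so that it multiplies the weight operator as well. This matters because our weight operators will be large in directions where $\Phi(N)$ is small.

\begin{lemma}\label{lem:insert}
Let $0<t\le1$, and let $N$ be $\sigma+t$ or $\rho+\sigma+t$ on $\sA$. Let $(L,a,b)$ be a realization of $T$ with height $O(1)$, size $D$, weight operator $\Omega$, and $\Abs a,\Abs b\le1$. Assume that $L$ involves only $I,S,X,X^\dag$. Then $N\otimes T$ has a realization of height $O(1)$, size $O(D\log(2/t))$, and weight at most
\[
4\sum_i\frac{\lambda_i}{t+\lambda_i}+40\tr(\Phi(N)\Omega).
\]
\end{lemma}
\begin{proof}
Note that $t\le N\le3$. Let $u_0=0$ and $u_j=2^{j-J}$ for $1\le j\le J$, where $J\ge1$ is the least integer with $u_1\le t$. Put
\[
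\delta_j=u_{j+1}-u_j,\qquad d_j=u_j+(1-u_j)N,\qquad\chi_j=Nd_j^{-1}.
\]
These are functions of $N$, and they commute with $L$. Since $u_{j+1}d_{j+1}^{-1}-u_jd_j^{-1}=\delta_jNd_j^{-1}d_{j+1}^{-1}$, telescoping gives
\begin{equation}\label{eq:feyn}
\sum_{j<J}\delta_jd_j^{-1}d_{j+1}^{-1}=N^{-1},\qquad
\sum_{j<J}\delta_j\chi_j\chi_{j+1}=N.
\end{equation}
We have $d_{j+1}\le2d_j$, using $u_1\le N$ when $j=0$. On eigenvalues of $N$ below $1$, the sequence $d_j$ increases from $d_0=N$. On the other eigenvalues, it stays in $[1,3]$. Thus $d_j\le3d_{j+1}$ and $\chi_j\le3$. It follows that $d_j^{-2}+d_{j+1}^{-2}\le4d_j^{-1}d_{j+1}^{-1}$, and so
\begin{equation}\label{eq:feyn2}
\sum_{j<J}\delta_j(d_j^{-2}+d_{j+1}^{-2})\le4N^{-1},\qquad
\sum_{j<J}\delta_j(\chi_j^2+\chi_{j+1}^2)\le4N.
\end{equation}

For each $j<J$, consider the pencil
\[
\begin{pmatrix}d_j&0&0\\-b\otimes N&L&0\\0&-a^\dag\otimes N&d_{j+1}\end{pmatrix},
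\]
which has height $O(1)$. Take the last basis vector as its left vector and the first as its right vector. By substitution, the two solutions are
\[
\begin{pmatrix}d_j^{-1}\\\chi_j\otimes P\\\chi_j\chi_{j+1}\otimes T\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\chi_j\chi_{j+1}\otimes T^\dag\\\chi_{j+1}\otimes Q\\d_{j+1}^{-1}\end{pmatrix}.
\]
So the pencil realizes $\chi_j\chi_{j+1}\otimes T$. From $\Abs a,\Abs b\le1$ we get $T^\dag T\le P^\dag P$ and $TT^\dag\le Q^\dag Q$. The weight operator is therefore at most
\[
d_j^{-2}+d_{j+1}^{-2}+10(\chi_j^2+\chi_{j+1}^2)\otimes\Omega .
\]
Apply the sum rule with coefficients $\delta_j$. By \eqref{eq:feyn} and \eqref{eq:feyn2}, the result realizes $N\otimes T$ with weight operator at most $4N^{-1}+40N\otimes\Omega$. Now use $N^{-1}\le(\sigma+t)^{-1}$ and \eqref{eq:Phi}.
\end{proof}

\subsection{A realization of small weight}\label{sec:scale}

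The cost of the scale $t$ is governed by a soft count of the singular values and eigenvalues above $t$:
\[
\nu_t=\sum_i\frac{s_i^2}{t^2+s_i^2}+\sum_i\frac{\lambda_i}{t+\lambda_i}.
\]
The second sum involves only $\sigma$. In particular, $\nu_t\le2\rank\sigma$ for every $\rho$ and $t$.

\begin{proposition}\label{prop:scale}
For every $t>0$, there is an operator $T_t$ with $\bra\sigma T_t\ket\sigma=q_t$ that has a realization of height $O(1)$, size $O(\log^2(2+1/t))$, and weight $O(\nu_t)$. The implied constants are absolute.
\end{proposition}
\begin{proof}
First let $t>1$. The pencil
\[
\begin{pmatrix}1&X^\dag/t&0\\X/t&-1&0\\-\rho&0&1\end{pmatrix}
\]
with the basis vectors $a=\be_3$ and $b=\be_1$ realizes $\rho\otimes(1+X^\dag X/t^2)^{-1}$. Its upper left $2\times2$ block is Hermitian with square at least $I$, so the weight is $O(1)$. Let $T_t$ be $1/t$ times this operator. Its expectation is $q_t$ by \eqref{eq:Phi}. Its weight is $O(1/t)$, and $\nu_t\ge1/(2t)$.

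From now on, let $t\le1$.

\emph{Step 1: a damped expression for $q_t$.}
Put
\[
E=\Phi(\sigma+t)=S^2+tS,\qquad K_c=t^2+X^\dag X+cE\quad(0\le c\le1).
\]
Let $c_0=0$ and $c_j=2^{j-J}$ for $1\le j\le J$, where $J$ is chosen so that $t^2/4<c_1\le t^2/2$. With $\gamma_j=c_{j+1}-c_j$, define
\[
T'=tK_1^{-1},\qquad T''=t^3\sum_{j<J}\gamma_jK_{c_{j+1}}^{-1}K_{c_j}^{-1}.
\]
The identity $K_{c_j}^{-1}-K_{c_{j+1}}^{-1}=\gamma_jK_{c_j}^{-1}EK_{c_{j+1}}^{-1}$ gives $\tr(ET'')=t^3\tr(K_0^{-1}-K_1^{-1})$. Therefore
\[
q_t=t\tr(I-t^2K_0^{-1})=t\tr(I-t^2K_1^{-1})-\tr(ET'')
=\tr\big((X^\dag X+E)T'\big)-\tr(ET'').
\]
By \eqref{eq:Phi}, this equals $\bra\sigma T_t\ket\sigma$ for
\begin{equation}\label{eq:Tt}
T_t=(\rho+\sigma+t)\otimes T'-(\sigma+t)\otimes T''.
\end{equation}

\emph{Step 2: realizations of $T'$ and $T''$.}
For a grid point $c>0$, define
\[
L_c=\begin{pmatrix}t+cS&X^\dag&c^{1/4}S\\X&-t&0\\c^{1/4}S&0&-t/\sqrt c\end{pmatrix},
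\qquad
Z_c=\begin{pmatrix}t\\X\\c^{3/4}S\end{pmatrix}K_c^{-1}.
\]
For $c=0$, use the same formulas with $-1$ as the last diagonal entry. Each $L_c$ is Hermitian, and its height is $O(1)$ because $t/\sqrt{c_1}\le2$. It is invertible because the Schur complement of its lower right block is $K_c/t>0$. Multiplying out gives $L_cZ_c=\be_1\otimes I$. Put
\begin{equation}\label{eq:G}
G_c=Z_c^\dag Z_c=K_c^{-1}(K_0+c^{3/2}S^2)K_c^{-1},
\qquad\text{so that}\qquad
t^2K_c^{-2}\le G_c\le K_c^{-1}\le t^{-2}.
\end{equation}
Thus $(L_1,\be_1,\be_1)$ realizes $T'$ with weight operator $\Omega'=2G_1\le2K_1^{-1}$.

For consecutive grid points $c<c'$, take the pencil
\[
\begin{pmatrix}L_c&0\\-t\,\be_1\be_1^\dag&L_{c'}\end{pmatrix}
\]
with $a=(0,\be_1)$ and $b=(\be_1,0)$. Its solutions are the block columns $(Z_c,\ t^2Z_{c'}K_c^{-1})$ and $(t^2Z_cK_{c'}^{-1},\ Z_{c'})$. It realizes $t^3K_{c'}^{-1}K_c^{-1}$. By \eqref{eq:G},
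\[
t^4K_c^{-1}G_{c'}K_c^{-1}\le t^2K_c^{-2}\le G_c,
\]
and the same holds with $c$ and $c'$ exchanged. The sum rule now realizes $T''$ with size $O(J)$ and weight operator
\[
\Omega''\le2\sum_{j<J}\gamma_j(G_{c_j}+G_{c_{j+1}}).
\]
Its two vectors have norm $1$, since $\sum_j\gamma_j=1$.

\emph{Step 3: the weights.}
Let $\ell=\tr(EK_1^{-1})$. Since $K_1\ge t^2+E$,
\begin{equation}\label{eq:ell}
\ell\le\sum_i\frac{\lambda_i(t+\lambda_i)}{t^2+t\lambda_i+\lambda_i^2}\le\frac43\sum_i\frac{\lambda_i}{t+\lambda_i}.
\end{equation}
Since also $K_1\ge K_0$,
\begin{equation}\label{eq:w1}
\tr\big((X^\dag X+E)\Omega'\big)\le2\tr(X^\dag XK_0^{-1})+2\ell\le3\nu_t.
\end{equation}
To treat $\Omega''$, put $\tilde E=K_0^{-1/2}EK_0^{-1/2}$. Then $K_c=K_0^{1/2}(1+c\tilde E)K_0^{1/2}$, so
\begin{equation}\label{eq:two}
\tr(EG_c)=\tr\big(\tilde E(1+c\tilde E)^{-2}\big)+c^{3/2}\tr\big(EK_c^{-1}S^2K_c^{-1}\big).
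\end{equation}
Each eigenvalue $x$ of $\tilde E$ satisfies $0\le x\le2/t^2\le1/c_1$. Hence $1\le(1+c_{j+1}x)/(1+c_jx)\le2$ for all $j$, and
\[
\sum_{j<J}\gamma_j\Big(\frac x{(1+c_jx)^2}+\frac x{(1+c_{j+1}x)^2}\Big)
\le\frac52\sum_{j<J}\frac{\gamma_jx}{(1+c_jx)(1+c_{j+1}x)}
=\frac52\cdot\frac x{1+x}.
\]
Summed over the eigenvalues, the right side is $\frac52\ell$.

The second term of \eqref{eq:two} vanishes at $c=0$. For $c>0$, the inequalities $cS^2\le K_c$ and $K_c\ge cK_1$ bound it by $c^{1/2}\tr(EK_c^{-1})\le c^{-1/2}\ell$. The grid intervals adjacent to $c_j>0$ have total length at most $2c_j$, and $\sum_{j\ge1}2\sqrt{c_j}<7$. With \eqref{eq:ell}, we obtain
\begin{equation}\label{eq:w2}
\tr(E\Omega'')\le2\big(\tfrac52+7\big)\ell\le26\nu_t.
\end{equation}

Apply Lemma~\ref{lem:insert} to both terms of \eqref{eq:Tt}, and combine them by the sum rule. By \eqref{eq:w1} and \eqref{eq:w2}, the weight is $O(\nu_t)$. The size is $O(\log^2(2/t))$.
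\end{proof}

\section{Nearly Query-Optimal Approach}\label{sec:algo}

\subsection{Discretizing the scales}

We replace the integral in \eqref{eq:q} by the trapezoidal rule in $\ln t$. For $0<h\le1$, put $t_k=e^{kh}$, $k\in\mathbb Z$. Since $h/(1-e^{-h})<1.6$, every $x>0$ satisfies
\begin{equation}\label{eq:geo}
h\sum_{t_k\le x}t_k\le1.6x,\qquad h\sum_{t_k\ge x}\frac1{t_k}\le\frac{1.6}x.
\end{equation}

\begin{lemma}\label{lem:quad}
Let $1\le p<2$ and $\kappa_p=\frac2\pi\sin\frac{\pi p}2$. For all $s\ge0$,
\[
\Big|\kappa_ph\sum_{k\in\mathbb Z}\frac{t_k^ps^2}{t_k^2+s^2}-s^p\Big|\le5e^{-\pi^2/h}s^p.
\]
\end{lemma}
\begin{proof}
Assume $s>0$, and let $\psi(y)=\kappa_pe^{py}/(1+e^{2y})$, a Schwartz function. The first term equals $s^ph\sum_k\psi(kh-\ln s)$. Euler's beta integral gives
\[
\hat\psi(\omega)=\int_{\mathbb R}\psi(y)e^{-\mathrm i\omega y}\,\mathrm dy=\frac{\sin(\pi p/2)}{\sin(\pi(p-\mathrm i\omega)/2)}.
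\]
So $\hat\psi(0)=1$ and $\abs{\hat\psi(\omega)}\le1/\sinh(\pi\abs\omega/2)$. By Poisson summation, the relative error is at most $2\sum_{m\ge1}1/\sinh(\pi^2m/h)\le5e^{-\pi^2/h}$.
\end{proof}

\subsection{Ordering the two states}

Proposition~\ref{prop:scale} treats $\rho$ and $\sigma$ differently, and we do not know which of them has low rank. A test of solution norms in the style of \cite{Dal24} resolves this. A selection step with the same purpose appears in \cite{Pat26}.

\begin{lemma}\label{lem:order}
Let $0<t_{\min}\le1/2$. With $O(1/t_{\min})$ queries, one can decide whether to exchange $\rho$ and $\sigma$ so that afterwards, with probability at least $0.99$,
\begin{equation}\label{eq:nu}
\nu_t=O(\min\{r,1/t\})\qquad\text{for all }t\ge t_{\min}.
\end{equation}
The test uses a pencil of size $O(\log(1/t_{\min}))$.
\end{lemma}
\begin{proof}
Let $R=\sum_i\lambda_i/(t_{\min}+\lambda_i)$. Because $\sum_is_i\le1$, the first sum in $\nu_t$ is at most $\min\{r,1/(2t)\}$. For $t\ge t_{\min}$, the second is at most $\min\{R,1/t\}$. It therefore suffices to end with $R\le400r$.

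Suppose we have a test that accepts when $R\le r$ and rejects when $R\ge400r$, each with probability at least $0.99$. Exchange the states if it rejects. If $\rank\sigma\le r$, then $R\le r$, and the order is kept with probability at least $0.99$. Otherwise $\rank\rho\le r$, so exchanging is always safe, and an unsafe order is kept with probability at most $0.01$.

To build the test, let $u_j=2^jt_{\min}$, and choose $J$ with $1\le u_J<2$. Put
\[
H=\bigoplus_{j=0}^J(\sigma+u_j),\qquad\ket\Psi=\sum_{j=0}^J\sqrt{u_j}\ket j\ket\sigma,\qquad\ket z=H^{-1}\ket\Psi.
\]
Then $\Abs z^2=\sum_i\lambda_i\sum_ju_j/(\lambda_i+u_j)^2$. For $\lambda\in[0,1]$, the term $u_j/(\lambda+u_j)^2$ lies between one and two times $(\lambda+u_j)^{-1}-(\lambda+u_{j+1})^{-1}$. Also, $\lambda+u_{J+1}\ge2(\lambda+t_{\min})$. Telescoping gives $R/2\le\Abs z^2\le2R$.

Add a label $\bot$ as in Lemma~\ref{lem:est}, and let $\ket o=\ket\bot\ket\sigma$ and $\eta=1/\sqrt{20r}$. The pencil $M=H+\eta\ketbra\Psi o$ has height $O(1)$. Since $MM^\dag=H^2+\eta^2\ketbra\Psi\Psi$, its nonzero singular values are at least $t_{\min}$. Its kernel is spanned by $\ket o-\eta\ket z$ and the vectors $\ket\bot\ket\phi$ with $\ket\phi\perp\ket\sigma$. So the projection of $\ket o$ onto the kernel has squared norm $1/(1+\eta^2\Abs z^2)$. This is at least $10/11$ if $R\le r$, and at most $1/11$ if $R\ge400r$. A constant number of singular value measurements on $\ket o$, each to error $t_{\min}/3$, distinguishes the two cases.
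\end{proof}

\subsection{Estimating the large scales}

The scales above a threshold $\tau$ contribute $\sum_if_\tau(s_i)$, where
\[
f_\tau(s)=\frac{2h}\pi\sum_{t_k>\tau}\frac{t_ks^2}{t_k^2+s^2}.
\]
For $s>0$, the first two derivatives of $ts^2/(t^2+s^2)$ in $s$ satisfy
\[
0\le\frac{2t^3s}{(t^2+s^2)^2}\le2\min\Big\{\frac st,\frac ts\Big\},\qquad
\Big|\frac{2t^3(t^2-3s^2)}{(t^2+s^2)^3}\Big|\le\frac2t.
\]
By \eqref{eq:geo}, the even function $f_\tau$ is therefore twice continuously differentiable, with
\begin{equation}\label{eq:f}
0\le f_\tau(s)\le2s^2/\tau,\qquad\abs{f_\tau'}\le5,\qquad\abs{f_\tau''}\le3/\tau.
\end{equation}

For a set $\Gamma$ of $j$ Schmidt indices, let $\ket{\beta_\Gamma}$ be the normalized antisymmetrization of $\bigotimes_{i\in\Gamma}\ket{\beta_i}$, on $j$ copies $\sB_1,\dots,\sB_j$ of $\sB$. We call $\sum_{i\notin\Gamma}\lambda_i$ the \emph{missing mass} of $\Gamma$.

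\begin{lemma}\label{lem:slater}
For $0<\theta<1$, there is a procedure with $O(r^{3/2}\theta^{-1/2}\log(2r))$ queries and $O(r(n+\log r))$ gates per query that behaves as follows. It either reports that $\rank\sigma>r$, which is then true, or outputs $j\le r$ copies of $\sB$. Its output is within trace distance $0.01+\sqrt\theta$ of a mixture of such reports and of states $\ket{\beta_\Gamma}$ with missing mass at most $\theta$.
\end{lemma}
\begin{proof}
Start with $\Gamma=\emptyset$, and suppose that we hold $\ket{\beta_\Gamma}$ with $\abs\Gamma=j\le r$. Let $C_j$ be the circuit that prepares $\ket\sigma$ on fresh registers $\sA\sB_{j+1}$ and then applies a block-encoding of
\[
\Lambda_j=\frac1{j+1}\Big(I-\sum_{l=1}^j\mathsf{SWAP}_{\sB_l\sB_{j+1}}\Big).
\]
This is a uniform combination of $j+1$ unitaries, so $C_j$ takes one query and $O(r(n+\log r))$ gates. Let $\Pi$ project the block-encoding ancillas onto $\ket0$, and let $\Pi_0$ project all the fresh registers, including those ancillas, onto $\ket0$.

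On vectors that are antisymmetric in $\sB_1,\dots,\sB_j$, the operator $\Lambda_j$ agrees with the antisymmetric projector of $j+1$ registers. Hence
\begin{equation}\label{eq:grow}
\Lambda_j\ket{\beta_\Gamma}\ket\sigma=\frac1{\sqrt{j+1}}\sum_{i\notin\Gamma}\pm\sqrt{\lambda_i}\,\ket{\alpha_i}_\sA\ket{\beta_{\Gamma\cup\{i\}}}.
\end{equation}
This vector is fixed by $\Lambda_j$, and its squared norm is $p_\Gamma=\sum_{i\notin\Gamma}\lambda_i/(j+1)$. Furthermore, $\bra\sigma\Lambda_j\ket\sigma=(I-\sum_{l\le j}S_{\sB_l})/(j+1)$ has $\ket{\beta_\Gamma}$ as an eigenvector with eigenvalue $p_\Gamma$. With $\ket\phi=C_j\ket{\beta_\Gamma}\ket0$, these facts give
\[
C_j\Pi_0C_j^\dag\,\Pi\ket\phi=p_\Gamma\ket\phi .
\]
So on the span of $\ket\phi$ and $\Pi\ket\phi$, the projector $C_j\Pi_0C_j^\dag$ acts as $\ketbra\phi\phi$. We can thus run Theorem~\ref{thm:fp} without knowing $\Gamma$, and the state stays in that span. Run it with $\delta=\sqrt{\theta/(r+1)}$ and $\eta=1/(100(r+1))$, and then measure $\Pi$.

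On success, the state is \eqref{eq:grow}, normalized. Discarding $\sA$ leaves a mixture of states $\ket{\beta_{\Gamma\cup\{i\}}}$, and we continue. Success at $j=r$ is possible only if $\rank\sigma>r$, and in that case we report this and stop.

On failure, the state is proportional to $(I-\Pi)\ket\phi$, which has trace distance $\sqrt{p_\Gamma}$ from $\ket\phi$. We apply $C_j^\dag$, discard the fresh registers, and stop. If the missing mass is at most $\theta$, the output is within $\sqrt\theta$ of $\ket{\beta_\Gamma}$. If it exceeds $\theta$, then $p_\Gamma\ge\delta^2$, and failure has probability at most $\eta$. There are at most $r+1$ rounds, which gives the claimed error and cost.
\end{proof}

\begin{proposition}\label{prop:high}
Suppose that $\eps\le\min\{1/2,r^{-4}\}$, and let $\tau=r^3\eps$. Then $\sum_if_\tau(s_i)$ can be estimated to error $\eps/2$, with probability at least $0.9$, using $O(r/\eps)$ queries and $O((n+\log r)\,r\log(2r)/\eps)$ gates.
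\end{proposition}
\begin{proof}
\emph{Step 1: occupying the singular vectors.}
Run Lemma~\ref{lem:slater} with $\theta=\eps\tau/1600$. This takes $O(\log(2r)/\eps)$ queries. If it reports $\rank\sigma>r$, exchange the states and run it again; the second run cannot make this report. Since $\tau\le1$, we have $\sqrt\theta<0.02$. At a loss of $0.06$ in probability, we may therefore assume that we hold $\ket{\beta_\Gamma}$ with $\abs\Gamma=j\le r$ and missing mass at most $\theta$.

Give each $\sB_l$ its own ancillas in $\ket0$, and let $W_l$ be the walk operator of $X$ on them (Theorem~\ref{thm:walk}). The $W_l$ commute, and from now on these registers are accessed only through controlled powers of the $W_l$. The output distribution is thus unchanged if we imagine first measuring their eigenphases $\varphi_1,\dots,\varphi_j$ exactly.

Let $g(\varphi)=f_\tau(\sin(\varphi/2))$. This function is $2\pi$-periodic, and \eqref{eq:f} gives $\abs{g'}\le5/2$ and $\abs{g''}\le2/\tau$. By Theorem~\ref{thm:walk}, the numbers $\abs{\sin(\varphi_l/2)}$ are jointly distributed as the singular values obtained by measuring each $\sB_l$ in an orthonormal eigenbasis $\{\ket{v_i}\}$ of $X^\dag X$. By antisymmetry, the $j$ basis vectors obtained are distinct. The vector $\ket{v_i}$ is among them with probability $\bra{v_i}\Pi_\Gamma\ket{v_i}$, where $\Pi_\Gamma=\sum_{m\in\Gamma}\ketbra{\beta_m}{\beta_m}$. So the deficit $\sum_if_\tau(s_i)-\sum_lg(\varphi_l)$ is nonnegative. By \eqref{eq:f} and $X^\dag X\le S$, its mean is
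\[
\tr\Big((I-\Pi_\Gamma)f_\tau\big(\sqrt{X^\dag X}\big)\Big)\le\frac2\tau\tr\big((I-\Pi_\Gamma)S\big)\le\frac{2\theta}\tau=\frac\eps{800}.
\]
By Markov's inequality, the deficit is at most $\eps/8$ with probability at least $0.99$. It remains to estimate $\sum_lg(\varphi_l)$.

\emph{Step 2: linearization.}
By Theorem~\ref{thm:pe}, obtain estimates $\hat\varphi_l$ to error $\delta=r\eps/4$, each with failure probability $1/(100r)$. This takes $O(\log(2r)/\eps)$ queries in total. When all succeed, $\varphi_l\equiv\hat\varphi_l+\xi_l\pmod{2\pi}$ with $\abs{\xi_l}\le\delta$. Let $n_l$ be an integer nearest to $r^2g'(\hat\varphi_l)$, so that $\abs{n_l}\le3r^2$. Put $\Xi=\sum_ln_l\xi_l$. Taylor's theorem gives
\[
\Big|\sum_lg(\varphi_l)-\sum_lg(\hat\varphi_l)-\frac\Xi{r^2}\Big|
\le\frac{r\delta^2}\tau+\frac{r\delta}{2r^2}=\frac{3\eps}{16}.
\]

\emph{Step 3: one collective phase.}
The state is an eigenvector of $\bigotimes_l(e^{-\mathrm i\hat\varphi_l}W_l)^{n_l}$ with eigenvalue $e^{\mathrm i\Xi}$. One application of this unitary takes $O(r^3)$ queries. Since $\abs\Xi\le3r^3\delta\le3/4$, there is no ambiguity modulo $2\pi$. Phase estimation returns $\hat\Xi$ within $r^2\eps/8$ of $\Xi$, with probability at least $0.99$, using $O(r^3)\cdot O(1/(r^2\eps))=O(r/\eps)$ queries.

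We output $\sum_lg(\hat\varphi_l)+\hat\Xi/r^2$. The error is at most $\eps/8+3\eps/16+\eps/8<\eps/2$, and the failure probability is at most $0.09$. The gate count follows from Lemma~\ref{lem:slater} and the $O(n)$ gates in each $W_l$.
\end{proof}

\subsection{Estimating fidelity to a low-rank state}

\begin{algorithm}[ht]
\caption{Estimating fidelity when one state has rank at most $r$.}
\label{alg}
\begin{algorithmic}[1]
\Require Oracles $U,V$, the rank bound $r$, and $0<\eps\le1/2$.
\Ensure A number within $\eps$ of $\F(\rho,\sigma)$, with probability at least $2/3$.
\State Set $h=1/\ln(40/\eps)$ and $t_{\min}=\eps/(16r)$.
\State Set $\tau=r^3\eps$ if $\eps\le r^{-4}$, and $\tau=4/\eps$ otherwise.
\State Order the states by Lemma~\ref{lem:order}.
\State Realize $T=\frac{2h}\pi\sum_{t_{\min}\le t_k\le\tau}T_{t_k}$ by Proposition~\ref{prop:scale} and the sum rule \eqref{eq:sum}.
\State Obtain an estimate $x$ of $\bra\sigma T\ket\sigma$ to error $\eps/4$ by Lemma~\ref{lem:est}.
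\State If $\eps\le r^{-4}$, obtain an estimate $y$ of $\sum_if_\tau(s_i)$ by Proposition~\ref{prop:high}. Otherwise set $y=0$.
\State \Return $x+y$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Estimating fidelity to a low-rank state]\label{thm:full}
Let $\mathcal Q=\frac r\eps\log(2\min\{r,1/\eps\})$. Algorithm~\ref{alg} solves Problem~\ref{prob} with $O(\mathcal Q)$ queries and $O(\mathcal Q\cdot(n+\polylog(r/\eps)))$ other gates.
\end{theorem}
\begin{proof}
\emph{Error.} By Proposition~\ref{prop:cross} and Lemma~\ref{lem:quad} with $p=1$, the fidelity is within $\eps/8$ of
\[
\frac{2h}\pi\sum_{k\in\mathbb Z}q_{t_k}=\frac{2h}\pi\sum_{t_k<t_{\min}}q_{t_k}+\bra\sigma T\ket\sigma+\sum_if_\tau(s_i).
\]
Since $0\le q_t\le rt$, the first term is at most $2rt_{\min}=\eps/8$ by \eqref{eq:geo}. The number $x$ estimates the second term to error $\eps/4$. The number $y$ estimates the third to error $\eps/2$. For $\eps\le r^{-4}$ this is Proposition~\ref{prop:high}. Otherwise it follows from \eqref{eq:f}, which gives $0\le\sum_if_\tau(s_i)\le2/\tau=\eps/2$. The total error is at most $\eps$. The three subroutines fail with total probability at most $0.01+0.01+0.1<1/3$.

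\emph{Queries.} When \eqref{eq:nu} holds, the realization of $T$ has height $O(1)$ and weight
\[
O\Big(h\sum_{t_{\min}\le t_k\le\tau}\min\{r,1/t_k\}\Big).
\]
If $\eps\le r^{-4}$, then $\tau/t_{\min}=16r^4$, so the weight is $O(r\log(2r))$. In this case $\min\{r,1/\eps\}=r$.

If $\eps>r^{-4}$, the scales up to $1/r$ contribute $O(r\log(2/\eps))$, and the others contribute $O(r)$ by \eqref{eq:geo}. In this case $\log(2/\eps)\le4\log(2\min\{r,1/\eps\})$.

In both cases Lemma~\ref{lem:est}, run with this bound on the weight, takes $O(\mathcal Q)$ queries. Lemma~\ref{lem:order} and Proposition~\ref{prop:high} take $O(r/\eps)$ queries each.

\emph{Gates.} There are $O(\log^2(r/\eps))$ grid points in $[t_{\min},\tau]$, so every pencil has size $O(\log^4(r/\eps))$. The gate bound follows from Lemma~\ref{lem:est} and Proposition~\ref{prop:high}.
\end{proof}

\begin{remark}[Sample access]
By \cite[Theorem 1.5]{TWZ25}, an algorithm that makes $q$ queries and is correct for every choice of purifying oracles can be simulated, to any fixed constant error, with $O(q^2)$ copies of each state. So $O(\mathcal Q^2)$ copies also suffice. At $r=1$ this is the $O(1/\eps^2)$ sample bound of \cite{FW25}. We record this only as a by-product; see \cite{LT26,LJ26} for direct sample estimators under other promises.
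\end{remark}

\subsection{Generalizations}

\begin{theorem}\label{thm:p}
Fix $1<p<2$. Under the promise of Problem~\ref{prob}, the quantity $\tr((\sqrt\sigma\rho\sqrt\sigma)^{p/2})$ can be estimated to error $\eps$, with probability at least $2/3$, using $O(r^{2-p}/\eps)$ queries. The implied constant depends only on $p$.
\end{theorem}
\begin{proof}
The quantity equals $\sum_is_i^p\le1$. By Lemma~\ref{lem:quad} with $h=1/\ln(40/\eps)$, it is within $\eps/8$ of $\kappa_ph\sum_kt_k^{p-1}q_{t_k}$. We have
\[
t^{p-1}q_t\le t^p\min\{r,1/t\}\le r^{2-p}t
\qquad\text{and}\qquad
t^{p-1}q_t\le t^{p-2}.
\]
By the first bound, the scales below $t_{\min}=\eps/(16r^{2-p})$ contribute at most $\eps/8$. By the second, so do the scales above $\tau=(C_p/\eps)^{1/(2-p)}$, for a suitable constant $C_p$.

Order the states by Lemma~\ref{lem:order}, using $O(r^{2-p}/\eps)$ queries. By Proposition~\ref{prop:scale} and the sum rule, the remaining scales have a realization of height $O(1)$ and weight
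\[
O\Big(h\sum_{k\in\mathbb Z}t_k^{p-1}\min\{r,1/t_k\}\Big)=O(r^{2-p}).
\]
The last step holds because the terms decay geometrically on both sides of $t_k=1/r$. Lemma~\ref{lem:est} with error $\eps/2$ completes the proof.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We compare Theorem~\ref{thm:full} with two known results.

\begin{theorem}[\cite{Wan24,Wan26}]\label{thm:lb}
For all sufficiently small $\eps$, estimating the fidelity to additive error $\eps$ from purified queries requires
\begin{enumerate}
\item $\Omega(1/\eps)$ queries for two pure states \cite[Theorem V.4]{Wan24};
\item $\Omega\big(d/(\eps\log d+\eps^2\log^2d)\big)$ queries for two states of sufficiently large dimension $d$ \cite[Theorem 1.7]{Wan26}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tight}
For every $r\ge1$ and all sufficiently small $\eps$, the worst-case query complexity of Problem~\ref{prob} is
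\[
\Omega\Big(\frac r{\eps\log^2(2r)}\Big)\qquad\text{and}\qquad O\Big(\frac{r\log(2r)}\eps\Big).
\]
In particular, it is $\Theta(1/\eps)$ for every fixed $r$.
\end{corollary}
\begin{proof}
Pure states and $r$-dimensional states both satisfy the promise. Use the first part of Theorem~\ref{thm:lb} for bounded $r$, and the second part with $d=r$ otherwise. The upper bound is Theorem~\ref{thm:full}.
\end{proof}

\section{Discussion}\label{sec:disc}

The $1/\eps$ query scaling of fidelity estimation extends from pure states to states of any rank, at a cost nearly linear in the smaller rank. Three questions remain.
\begin{enumerate}
\item What is the exact dependence on $r$? For $\eps\le1/\log r$, our upper bound and the lower bound of \cite{Wan26} differ by a factor $O(\log^2r)$.
\item The SWAP test, and hence some fidelity estimators, need no inverse oracles. What is the complexity of Problem~\ref{prob} if $U^\dag$ and $V^\dag$ are unavailable?
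\item Can Proposition~\ref{prop:high} be adapted to the trace distance when only one state has low rank? This could replace the polylogarithmic factors of \cite{Pat26} by factors depending on $r$ alone.
\end{enumerate}

\end{document}
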